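\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\F{{\bf F}}
\def\cc{{\cal C}}
\def\oo{{\cal O}}
\def\Om{\Omega}
\def\la{\longrightarrow}
\def\Fil{\mathrm{Fil}}
\def\gr{\mathrm{gr}}
\def\dR{\mathrm{dR}}
\def\st{\mathrm{st}}
\def\cris{\mathrm{cris}}
\def\Tot{\mathrm{Tot}}
\def\Sym{\mathrm{Sym}}
\def\Hom{\mathrm{Hom}}
\def\Ext{\mathrm{Ext}}
\def\coker{\mathrm{coker}}

\begin{document}

\title{Monoidal stacks and Steenrod operations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the analogue for group schemes of the theorem of Cartan and Serre on the cohomology of Eilenberg--Mac Lane spaces. For any abelian variety or finite commutative group scheme $B$ in characteristic $p$, and any $m$, we determine the coherent, Hodge and de Rham cohomology of the stack $K(B,m)$ from the Dieudonn\'e module of $B$. We deduce, for all $n$, the classification of the symmetric monoidal $n$-stacks with invariants $B$ and $G_m$. For an abelian variety we also classify the monoidal $n$-stacks with band $G_m$, and those with band $\mu_p$ at every level of commutativity. In characteristic 2, an alternating biextension need not be a commutator.
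\end{abstract}

\addtocounter{section}{-1}
\section{Introduction}

Let $A$ and $B$ be abelian groups. A symmetric monoidal group-like groupoid with $\pi_0=B$ and $\pi_1=A$ is determined by a homomorphism $B/2B\to A$, which records the symmetry of each object with itself. This is the first case of a general principle. The $m$-fold monoidal group-like $n$-groupoids whose only homotopy groups are $\pi_0=B$ and $\pi_n=A$ are classified by
\begin{equation}\label{class}
H^{m+n+1}(K(B,m),A),
\end{equation}
and these groups are known from the work of Serre \cite{Se} and Cartan \cite{Ca}. With coefficients in a prime field, every class is a polynomial in Steenrod operations applied to the fundamental classes.

\medskip
In \cite{Br4}, Breen studies (\ref{class}) for $m=1$ and $n\le2$ by means of a commutator calculus. He allows $A$ and $B$ to be sheaves, his main geometric example being that of an abelian variety $B$ with $A=G_m$. The successive commutators lie in the groups $\Ext^i(L\Lambda^jB,A)$. In characteristic $p$, two difficulties arise when one tries to obtain from them a classification in all degrees. The higher Ext groups between group schemes do not vanish, as the example $\Ext^2(\alpha_2,G_m)\neq0$ of \cite{Br2} shows. They are, moreover, linked by differentials.

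\medskip
We will avoid both difficulties by applying the derived exterior powers to the Dieudonn\'e module $M$ of $B$, and not to $B$ itself. The resulting spectral sequence degenerates, because Steenrod operations provide enough classes. Let $k$ be algebraically closed of characteristic $p$, and let $B$ be a closed subgroup scheme of an abelian variety over $k$. This includes all finite commutative group schemes. Theorem \ref{cartan} asserts that, apart from one minor exception when $p=2$ and $m=1$,
\[
H^*_{\dR}(K(B,m))\ \mbox{\it is the free graded-commutative algebra on the classes}\ P^Ix.
\]
Here $x$ runs through bases of $\ker(p|M)$ and $M/pM$, and $P^I$ through the words of Cartan and Serre. The same statement holds for Hodge and for coherent cohomology, with the Frobenius $F$ and the Verschiebung $V$ of $M$ in place of $p$. What distinguishes this from the topological theorem is that a word with $h$ letters is $p^h$-linear, and multiplies Hodge weights by $p^h$. When $B$ is an abelian variety or a truncated Barsotti--Tate group, this determines the groups (\ref{class}) for $A=\mu_p$ and all $m,n$ (theorem \ref{mup}).

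\medskip
For large $m$ we obtain a closed formula with $A=G_m$, valid for every $B$. For a prime $\ell\ne p$, let $N^0_\ell(B)=\Hom(B,\mu_\ell)$ and $N^1_\ell(B)=\Ext^1(B,\mu_\ell)$. Let $N^0_p(B)$, $N^1_p(B)$, $N^2_p(B)$ be the cohomology groups of the Koszul complex
\begin{equation}\label{koszul}
M\xrightarrow{(F,V)}M\oplus M\xrightarrow{V-F}M .
\end{equation}
All other $N_\ell^j(B)$ are zero. By theorem \ref{stable}, the symmetric monoidal $n$-stacks with invariants $B$ and $G_m$ are classified, for every $n\ge1$, by
\begin{equation}\label{main}
\bigoplus_{\ell}\ \bigoplus_{i+j=n+1}N^j_\ell(B)^{\oplus c_\ell(i)},
\end{equation}
where
\[
1+(1+t)\sum_i c_\ell(i)t^i=\prod_{r\ge1}\frac{1+t^{2\ell^r-1}}{1-t^{2\ell^r-2}} .
\]
Since $N_p^0(B)=\Hom(B,\alpha_p)$, the part played by $\mu_\ell$ at the other primes falls at $p$ to $\alpha_p$, and not to $\mu_p$. For an abelian variety, the $p$-primary part of (\ref{main}) vanishes if $B$ is ordinary. Otherwise it is a $k$-vector space whose dimension is unbounded as $n$ varies.

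\medskip
The last section returns to the case $m=1$ of \cite{Br4}. We compute all the groups $H^j(K(B,1),G_m)$ for an abelian variety, and decide which biextensions are commutators. We have not obtained a closed formula for $A=G_m$ in the intermediate range $2\le m\le n+1$. There our results give only the information provided by the Kummer sequences.

\medskip
Let us indicate the closest earlier work. The use of Eilenberg--Mac Lane objects in the study of group schemes goes back to \cite{Br1}, and recent low-degree vanishing theorems may be found in \cite{RR}. The coherent cohomology of $K(G_a,m)$ is described by semilinear Steenrod operations in the work of Priddy \cite{Pr} and Breen \cite{Br3}, which is the model for our statement. For $m=1$, the cohomology of several classifying stacks is computed in \cite{ABM}, and its relation with the Dieudonn\'e module is established in \cite{Mo}. Steenrod operations in de Rham cohomology are studied in \cite{Sc}. Algebras with exterior cohomology are the subject of \cite{Pe}, and a filtration similar to ours on the cochains of Eilenberg--Mac Lane spaces appears in \cite{KSZ}. These cochains are not functorially formal \cite{ST}, and our argument uses no such formality.

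\section{Cohomology and higher stacks}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and sheaves and stacks are taken for the fppf topology. We fix an exact sequence
\begin{equation}\label{res}
0\la B\la B_0\la B_1\la0
\end{equation}
in which $B_0$ and $B_1$ are abelian varieties. If $B$ is an abelian variety we take $B_1=0$. Every finite commutative group scheme has such a resolution, by a theorem of Raynaud (\cite{BBM} 3.1.1). The map $H^1_{\cris}(B_1)\to H^1_{\cris}(B_0)$ is injective, and its cokernel $M$ is the contravariant Dieudonn\'e module of $B$.

\medskip
Let $m,n\ge1$. An $m$-monoidal $n$-stack with invariants $B$ and $A$ is a group-like $E_m$-monoid in stacks, with identifications $\pi_0=B$ and $\pi_n=A$, whose other homotopy sheaves vanish and for which $B$ acts trivially on $A$. We call $A$ its band. Its $m$-fold delooping is a two-stage Postnikov system, and the $k$-invariant identifies the set of equivalence classes of such stacks with (\ref{class}).

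The stack $K(B,m)$ is presented by the simplicial abelian variety $X_\bullet$ which corresponds, under the Dold--Kan equivalence, to the complex $B_0\to B_1$ placed in homological degrees $m$ and $m-1$. Each $X_r$ is a product of copies of $B_0$ and $B_1$. All the cohomology groups of $K(B,m)$ considered below are those of $X_\bullet$.

\medskip
For $m>j$, the group $H^{m+j}(K(B,m),A)$ does not depend on $m$. We denote it by $H^j_{\st}(B,A)$. It is the group of homotopy classes of maps of degree $j$ from $B$ to $A$ in the category of sheaves of spectra, and $H^{n+1}_{\st}(B,A)$ classifies the symmetric monoidal $n$-stacks. The sequence (\ref{res}) therefore gives an exact sequence
\begin{equation}\label{les}
H^j_{\st}(B_1)\to H^j_{\st}(B_0)\to H^j_{\st}(B)\to H^{j+1}_{\st}(B_1)\to H^{j+1}_{\st}(B_0)
\end{equation}
with coefficients in any $A$. All its arrows are induced by the homomorphisms of simplicial abelian varieties
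\begin{equation}\label{maps}
K(B_0,m-1)\to K(B_1,m-1)\to X_\bullet\to K(B_0,m)\to K(B_1,m).
\end{equation}

The following lemma reduces the study of the band $G_m$ to that of the roots of unity. We write $B^t$ for the dual of an abelian variety $B$.

\begin{lemma}\label{rational}
Let $B$ be an abelian variety. Then $H^{m+1}(K(B,m),G_m)=B^t(k)$, and $H^j(K(B,m),G_m)$ is a torsion group unless $j\in\{0,m+1,2m+1\}$. The space $H^3(K(B,1),G_m)\otimes\Q$ is isomorphic to the antisymmetric part of $\Hom(B,B^t)\otimes\Q$.
\end{lemma}
{\bf Proof:} Consider the spectral sequence with $E_1^{r,s}=H^s(X_r,G_m)$. The row $s=0$ is constant, and contributes only to $H^0$. Since $X_r=0$ for $r<m$, the group $H^{m+1}$ consists of the primitive classes in $\mathrm{Pic}(B)$, and these form $B^t(k)$. The rows $s\ge2$ are torsion, because $X_r$ is regular.

Write $X_r=B\otimes L_r$ with $L_r$ a lattice. Rationally, the row $s=1$ is an extension of
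\[
(\Hom(B,B^t)\otimes L_r^\vee\otimes L_r^\vee\otimes\Q)^{\Sigma_2}
\]
by $B^t(k)\otimes L_r^\vee\otimes\Q$. The cohomology of $L_\bullet^\vee$ is $\Z$ in degree $m$. By the Eilenberg--Zilber theorem these two terms have cohomology only in degrees $2m$ and $m$ respectively, and $\Sigma_2$ acts on $H^{2m}(L_\bullet^\vee\otimes L_\bullet^\vee)$ by $(-1)^m$. The lemma follows.

\section{Cosimplicial exterior algebras}

In this section $\ell$ is any prime and $R$ is a commutative $\F_\ell$-algebra. The cohomology of an $E_\infty$-algebra over $R$, with or without unit, carries natural additive operations $P^s$ and $\beta P^s$, or $Sq^s$ when $\ell=2$ \cite{May}. We call these operations letters. They are semilinear with respect to the Frobenius of $R$. We will use three of their standard properties.

\begin{enumerate}
\item[(a)] The letters are defined by means of the extended power. For a filtered $E_\infty$-algebra they therefore send the cohomology of the $d$th step to that of the $\ell d$th step, compatibly with the operations on the underlying algebra and on the associated graded algebra.
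\item[(b)] They commute up to sign with the boundary map of a homotopy fibre product $E'\times_EE''$. Indeed, this map is induced by the map of algebras $0\times_E0\to E'\times_EE''$, and the letters commute up to sign with suspension.
\item[(c)] Suppose that the algebra is the reduction modulo $\ell$ of an $E_\infty$-algebra over $\Z$. Then $\beta P^s$ is the composite of $P^s$ with the Bockstein map $\beta$, and $Sq^{2s+1}=\beta\circ Sq^{2s}$ (\cite{May} \S2).
\end{enumerate}

For odd $\ell$, a {\it word} of length $h=h(I)\ge0$ is a composite
\[
P^I=\beta^{\epsilon_1}P^{s_1}\cdots\beta^{\epsilon_h}P^{s_h},\qquad \epsilon_i\in\{0,1\},\quad s_i\ge\ell s_{i+1}+\epsilon_{i+1},\quad s_h\ge1.
\]
For $\ell=2$ it is a composite $P^I=Sq^{s_1}\cdots Sq^{s_h}$ with $s_i\ge2s_{i+1}$ and $s_h\ge2$. Its degree is denoted by $|I|$. The word is {\it allowed} on a class $x$ if it is empty, or if in the expression $P^Ix$ the leftmost letter is applied to a class of degree $>2s_1$ (of degree $>s_1$ when $\ell=2$).

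Given an ordered family of classes $x$ of positive degrees, a {\it standard monomial} is a monomial in the $P^Ix$, with $I$ allowed on $x$. We require that the factors of odd degree (of degree 1 when $\ell=2$) occur at most once. We give $P^Ix$ the {\it rank} $\ell^{h(I)}$, and define the rank of a monomial as the sum of the ranks of its factors.

\medskip
Our input from topology consists of two theorems, valid for $n\ge1$.
\begin{itemize}
\item The standard monomials on the fundamental class form a basis of $H^*(K(\Z,n),\F_\ell)$ \cite{Se}, \cite{Ca}.
\item The number $e(d,j)$ of those of rank $d$ and degree $j$ equals the dimension of $\tilde H_j((S^n)^{\wedge d}/\Sigma_d,\F_\ell)$ \cite{Na}, \cite{Mi}.
\end{itemize}
The latter group is $\pi_jL\Sym^d(\F_\ell[n])$. By d\'ecalage (\cite{Il1} I 4.3.2.1), we therefore have
\begin{equation}\label{nakaoka}
e(d,j)=\dim\pi_{j-d}\,L\Lambda^d(\F_\ell[n-1]).
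\end{equation}

\medskip
Let $E^\bullet$ be a cosimplicial augmented $E_\infty$-algebra over $R$. We say that it is {\it exterior} if each $H^1(E^r)$ is a finite projective $R$-module and $H^*(E^r)$ is the exterior algebra on it. We filter the algebra $E=\Tot\,E^\bullet$ multiplicatively by
\[
\tau_dE=\Tot(\tau_{\le d}E^\bullet).
\]
Then $H^j(\tau_dE)=H^j(E)$ for $d\ge j$, and
\begin{equation}\label{graded}
\gr_dE=\Tot\big(\Lambda^dH^1(E^\bullet)\big)[-d].
\end{equation}

Consider the graded complexes whose $d$th component is a projective module placed in degree $d$. They have discrete mapping spaces and are stable under tensor products. The $E_\infty$-structure of $\bigoplus_dH^d(E^r)[-d]$ is thus functorially determined by the underlying graded ring. It follows that {\it the graded $E_\infty$-algebra $\gr\,E$ depends only on the cosimplicial module $H^1(E^\bullet)$.}

Let $G_n$ be the algebra (\ref{graded}) attached to the cosimplicial $\F_\ell$-vector space whose normalized complex is $\F_\ell$ in degree $n-1$. Let $\iota\in H^n(G_n)$ be the generator of its first graded piece.

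\begin{lemma}\label{model}
The standard monomials of rank $d$ on $\iota$ form a basis of the cohomology of the $d$th graded piece of $G_n$.
\end{lemma}
{\bf Proof:} Take for $E^\bullet$ the singular $\F_\ell$-cochains of the simplicial torus $K(\Z,n-1)_\bullet\otimes{\bf R}/\Z$. This algebra is exterior, $E$ is the cochain algebra of $K(\Z,n)$, and $\gr\,E=G_n$. By (\ref{nakaoka}) and duality, $H^j(\gr_dE)$ has dimension $e(d,j)$. Hence
\[
\dim H^j(\tau_dE)\le\sum_{c\le d}e(c,j).
\]
By (a), the standard monomials of rank at most $d$ lift to $H^*(\tau_dE)$. These lifts are linearly independent, since their images in $H^*(E)$ are. They therefore form a basis, for every $d$. In particular the maps $H^*(\tau_{d-1}E)\to H^*(\tau_dE)$ are injective, and the monomials of rank $d$ project to a basis of the cokernel $H^*(\gr_dE)$. By (a) again, their projections are the standard monomials on $\iota$.

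\medskip
We return to an arbitrary exterior algebra $E^\bullet$, and put
\[
D^n=H^n(\gr_1E)=H^{n-1}(H^1(E^\bullet)).
\]
The augmentation gives a splitting $\tau_1E=R\oplus\gr_1E$, and so a natural map $D^n\to H^n(E)$.

\begin{theorem}\label{general}
Let $E^\bullet$ be exterior. Suppose that the normalized complex of $H^1(E^\bullet)$ is bounded, and that the $R$-modules $D^n$ are free. Then the standard monomials on a homogeneous basis of $D=\bigoplus D^n$ form a basis of the $R$-module $H^*(E)$.
\end{theorem}
{\bf Proof:} A bounded complex of projective modules with free cohomology is homotopy equivalent to its cohomology. Exterior powers preserve cosimplicial homotopies, and the exterior algebra takes sums to tensor products. The choice of a basis $(x)$ of $D$ thus gives an equivalence of graded $E_\infty$-algebras
\[
\gr\,E\simeq R\otimes_{\F_\ell}\bigotimes_xG_{\deg x}.
\]
By lemma \ref{model} and the K\"unneth formula, the standard monomials of rank $d$ form a basis of $H^*(\gr_dE)$. The classes $x$ lie in $H^*(\tau_1E)$, so by (a) the same monomials may be formed in $H^*(\tau_dE)$, where they lift this basis. The sequences
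\[
0\la H^*(\tau_{d-1}E)\la H^*(\tau_dE)\la H^*(\gr_dE)\la0
\]
are therefore exact, and the theorem follows by induction on $d$.

\section{The cohomology of $K(B,m)$}

The coherent, Hodge and de Rham cohomology rings of an abelian variety are exterior algebras on their components of degree one (\cite{BBM} 2.5). We may therefore apply theorem \ref{general}, with $R=k$ and $\ell=p$, to each of the algebras
\[
R\Gamma(X_\bullet,\oo),\qquad \bigoplus_iR\Gamma(X_\bullet,\Om^i)[-i],\qquad R\Gamma(X_\bullet,\Om^\bullet),
\]
augmented by the zero section.

For an abelian variety with Dieudonn\'e module $M_0$ we have
\[
H^1_{\dR}=M_0/p,\qquad H^1(\oo)=M_0/V,\qquad H^0(\Om^1)=VM_0/pM_0\simeq M_0/F.
\]
The operators $p$, $V$ and $F$ are injective on $M_0$. The snake lemma, applied to (\ref{res}), thus gives the following values for $D$, up to Frobenius twists. All other $D^n$ vanish.
\begin{equation}\label{table}
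\begin{array}{l|cc}
 & D^m & D^{m+1}\\ \hline
\mbox{coherent} & \ker V & M/VM\\
\mbox{Hodge} & \ker V\oplus\ker F & M/VM\oplus M/FM\\
\mbox{de Rham} & \ker p & M/pM
\end{array}
\end{equation}
In the second row, the first summands have Hodge weight 0 and the second have Hodge weight 1.

Let ${\cal S}(D)$ be the free graded-commutative algebra (the polynomial algebra when $p=2$) on the graded vector space
\[
\bigoplus_n\ \bigoplus_{I}\ (D^n)^{(p^{h(I)})}.
\]
Here $I$ runs through the words allowed in degree $n$, the exponent denotes a Frobenius twist, and the summand is placed in degree $n+|I|$. The operations $P^I$ define a $k$-linear map from this space to the cohomology of $K(B,m)$. Theorem \ref{general} now yields the following statement.

\begin{theorem}\label{cartan}
Let $B$ be a closed subgroup scheme of an abelian variety, and let $m\ge1$. For each of the three theories in (\ref{table}), the standard monomials on a basis of $D$ form a basis of $H^*(K(B,m))$. In particular, unless $p=2$ and $D^1\neq0$, the Steenrod operations define an isomorphism of graded algebras
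\[
{\cal S}(D)\simeq H^*(K(B,m)).
\]
In Hodge cohomology, $P^I$ multiplies the Hodge weight by $p^{h(I)}$.
\end{theorem}

The Frobenius of $\oo$ commutes with products and with the letters. It therefore acts on the standard monomials in coherent cohomology by substituting $Fx$ for each $x\in D$. Since $\alpha_p$ and $\Z/p$ are the kernels of $F$ and $F-1$ on $G_a$, we obtain the classification for these bands.

\begin{corollary}
Let ${\cal H}^j=H^j(K(B,m),\oo)$ be the space described by theorem \ref{cartan}. The $m$-monoidal $n$-stacks with invariants $B$ and $G_a$ are classified by ${\cal H}^{m+n+1}$. Those with band $\alpha_p$ are classified by an extension of $\ker(F|{\cal H}^{m+n+1})$ by $\coker(F|{\cal H}^{m+n})$. Those with band $\Z/p$ are classified by $\ker(F-1|{\cal H}^{m+n+1})$.
\end{corollary}

\begin{remark}{\rm
Theorem \ref{general} does not require $R$ to be a field. It applies in the same way to an abelian scheme over any $\F_p$-algebra, locally on the base. It also applies to the prismatic cohomology modulo $p$ of $K(B,m)$ for an abelian scheme $B$, since the prismatic cohomology ring of $B$ is exterior \cite{ALB}.}
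\end{remark}

\section{The band $\mu_p$}

For a smooth simplicial $k$-scheme, let $\dR$ be the complex $R\Gamma(\Om^\bullet)$. It carries the Hodge filtration $\Fil^i=R\Gamma(\Om^{\ge i})$ and the conjugate filtration $\Fil_i=R\Gamma(\tau_{\le i}\Om^\bullet)$. Both are multiplicative. The inverse Cartier operator is a $p$-linear equivalence $\varphi:\gr^*\to\gr_*$ between the associated graded algebras.

The flat cohomology of $\mu_p$ is the \'etale cohomology of $\Om^1_{\log}[-1]$, and $\Om^1_{\log}$ is the kernel of the \'etale surjection $1-C^{-1}:\Om^1\to\Om^1/d\oo$. Extend this surjection by the identity in degrees $\ge2$ to a map $\Om^{\ge1}\to\tau_{\ge1}\Om^\bullet$. We obtain a triangle
\begin{equation}\label{theta}
R\Gamma(\mu_p)\la\Fil^1\stackrel{\theta}{\la}\dR/\Fil_0,
\end{equation}
in which $\theta$ is the difference between the canonical map and the composite
\[
\Fil^1\to\gr^1\stackrel{\varphi}{\to}\gr_1\to\dR/\Fil_0 .
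\]

This triangle has an integral form (\cite{Il2} I 5.7, \cite{BMS} \S8.1). If ${\cal N}$ is the fibre of $R\Gamma_{\cris}\to R\Gamma(\oo)$, there is a triangle
\begin{equation}\label{integral}
R\Gamma(\Z_p(1))\la{\cal N}\xrightarrow{1-F/p}R\Gamma_{\cris}.
\end{equation}
The projection from the de Rham--Witt complex to the de Rham complex maps (\ref{integral}) to (\ref{theta}). In particular, the maps
\begin{equation}\label{two}
\dR[-1]\stackrel{\partial}{\la}R\Gamma(\mu_p)\xrightarrow{d\log}\dR
\end{equation}
defined by (\ref{theta}) are the reductions modulo $p$ of the maps
\[
R\Gamma_{\cris}[-1]\to R\Gamma(\Z_p(1))\to R\Gamma_{\cris}
\]
defined by (\ref{integral}).

\medskip
In order to make $\theta$ explicit for $K(B,m)$, we impose in this section the following condition.

\begin{hypothesis}\label{hyp}
We have $\dim M/pM=\dim M/FM+\dim M/VM$. If $p=2$ and $m=1$, then $B$ is an abelian variety.
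\end{hypothesis}

The equality holds for abelian varieties and for truncated Barsotti--Tate groups. The last two rows of (\ref{table}) have the same Euler characteristic, so the equality implies that they have the same dimensions. The Hodge and conjugate spectral sequences of the two-term complex $H^1_{\dR}(B_1)\to H^1_{\dR}(B_0)$ thus degenerate.

It follows that the spaces $D^n$ of the de Rham row are $F$-zips in the sense of \cite{MW}. This means that they carry a decreasing filtration $\Fil^*$, an increasing filtration $\Fil_*$, and $p$-linear isomorphisms $\varphi:\gr^i\to\gr_i$. Here the jumps occur only for $i=0,1$.

For an $F$-zip $N$, we denote by $N^{\langle h\rangle}$ the Frobenius twist $N^{(p^h)}$, with the jumps of both filtrations multiplied by $p^h$. We make ${\cal S}(D)$ into a graded algebra in $F$-zips by giving the structure $(D^n)^{\langle h(I)\rangle}$ to the space of generators indexed by $(n,I)$. For any $F$-zip $N$, the formula above defines an additive map $\theta:\Fil^1N\to N/\Fil_0N$.

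\begin{theorem}\label{mup}
Under hypothesis \ref{hyp}, the Hodge and conjugate spectral sequences of $K(B,m)$ degenerate, and ${\cal S}(D)\simeq H^*_{\dR}(K(B,m))$ is an isomorphism of $F$-zips. For all $j$ there is an exact sequence
\begin{equation}\label{ses}
0\to\coker(\theta|{\cal S}(D)^{j-1})\stackrel{\partial}{\to}H^j(K(B,m),\mu_p)\xrightarrow{d\log}\ker(\theta|{\cal S}(D)^j)\to0 .
\end{equation}
\end{theorem}
{\bf Proof:} By theorem \ref{cartan}, the Hodge and de Rham cohomology groups have the same finite dimension in each degree. Both spectral sequences therefore degenerate.

Choose a basis of $D$ adapted to the Hodge filtration. By (a), a standard monomial of Hodge weight $i$ lies in $\Fil^i$, and its image in $\gr^i$ is the corresponding monomial in Hodge cohomology. These images form a basis of Hodge cohomology. Hence $\Fil^i$ is spanned by the monomials of weight at least $i$. The same argument, applied to a basis adapted to $\Fil_*$, identifies the conjugate filtration. The inverse Cartier operator is a map of $E_\infty$-algebras over $\F_p$, so it commutes with products and with the letters. This proves the assertion on $F$-zips. Finally, (\ref{ses}) is the cohomology sequence of (\ref{theta}).

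\medskip
The twisted generators contribute to (\ref{ses}) in a particularly simple way. For $h\ge1$ we have $\gr^1D^{\langle h\rangle}=0$, so $\theta$ reduces to the canonical map on $D^{\langle h\rangle}$. Up to twist, we then have
\begin{equation}\label{twisted}
\begin{array}{rcl}
\ker(\theta|D^{\langle h\rangle})&=&\Fil^1D\cap\Fil_0D,\\[2pt]
\coker(\theta|D^{\langle h\rangle})&=&D/(\Fil^1D+\Fil_0D).
\end{array}
\end{equation}
For an abelian variety, these are the kernel and cokernel of $F$ on $H^1(B,\oo)$. Their common dimension is the $a$-number of $B$.

\begin{corollary}
Let $B$ be an abelian variety, and fix $m\ge1$. The groups $H^j(K(B,m),\mu_p)$ are all finite if and only if $B$ is ordinary.
\end{corollary}
{\bf Proof:} If $B$ is ordinary, then $D$ is a sum of one-dimensional $F$-zips, and so is ${\cal S}(D)$. On each of these, $\theta$ is surjective with finite kernel. If $B$ is not ordinary, choose $x\neq0$ in $\Fil^1D\cap\Fil_0D$. The kernel of $\theta$ then contains the line spanned by $x^2$ if $m=1$, and that spanned by $P^1x$ (by $Sq^2x$ when $p=2$) if $m\ge2$.

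\section{Symmetric monoidal stacks with band $G_m$}

We now drop hypothesis \ref{hyp}. Our first task is to construct cohomology operations from $\alpha_p$ to $\mu_p$. For a smooth simplicial scheme, consider the homotopy fibre products
\[
J_i=\Fil^i\times_{\dR}\Fil_0=\mathrm{fibre}\,(\Fil^i\to\dR/\Fil_0).
\]
They form a filtered $E_\infty$-algebra. The composite $\Fil_0\to\dR\to\gr^0$ is the Frobenius of $R\Gamma(\oo)$, so that
\[
J_1=R\Gamma(\alpha_p).
\]
On the other hand, $\theta$ agrees on $\Fil^2$ with the canonical map. The triangle (\ref{theta}) thus provides a map $J_2\to R\Gamma(\mu_p)$. By (a), every nonempty word therefore defines a natural homomorphism
\begin{equation}\label{op}
P^I:H^j(\alpha_p)=H^j(J_1)\la H^{j+|I|}(J_{p^{h(I)}})\la H^{j+|I|}(\mu_p).
\end{equation}

We apply this to $X_\bullet$. The summand $\gr_1$ of $\tau_1R\Gamma(\oo)$ is quasi-isomorphic to the complex $V:M\to M$ in degrees $m$ and $m+1$, compatibly with $F$. The fibre of $F$ on it is the Koszul complex (\ref{koszul}), shifted by $m$. This gives natural maps
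\[
N_p^j(B)\la H^{m+j}(K(B,m),\alpha_p).
\]
Composing with (\ref{op}), for $m$ large, we obtain
\begin{equation}\label{PI}
P^I:N^j_p(B)\la H^{j+|I|}_{\st}(B,\mu_p).
\end{equation}

For $\ell\ne p$, we identify $\mu_\ell$ with $\F_\ell$. The algebra $R\Gamma_{\mathrm{et}}(X_\bullet,\F_\ell)$ is exterior, with $D^{m+j}=N^j_\ell(B)$. The words at the prime $\ell$ then define maps like (\ref{PI}), with $\ell$ in place of $p$.

\medskip
We call a word {\it plain} if it is nonempty and its leftmost letter has even degree. Composition with $\beta$ as in (c) is a bijection $I\mapsto\beta I$ from the plain words to the other nonempty words. The words form a basis of the stable cohomology modulo $\ell$ of $K(\Z,n)$, whose Poincar\'e series is the product displayed after (\ref{main}). The number of plain words of degree $i$ is therefore $c_\ell(i)$.

\begin{theorem}\label{stable}
Let $B$ be a closed subgroup scheme of an abelian variety. For all $n\ge2$, the operations $P^I$, followed by the inclusions $\mu_\ell\subset G_m$, define an isomorphism of groups
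\[
\bigoplus_\ell\ \bigoplus_{I\ \mathrm{plain}}N_\ell^{\,n-|I|}(B)\ \simeq\ H^n_{\st}(B,G_m).
\]
\end{theorem}
{\bf Proof:} The map is natural with respect to the homomorphisms (\ref{maps}). The complex which computes $N^*_\ell(B)$ is the cone of the map between those attached to $B_1$ and $B_0$. The left-hand sides thus form an exact sequence, which maps to (\ref{les}). By the five lemma, we may suppose that $B$ is an abelian variety. Then $D=H^1_{\dR}(B)$ lies in degree $m+1$, the group $N^0_p(B)$ vanishes, and $N^1_p(B)$, $N^2_p(B)$ are the two groups (\ref{twisted}).

\medskip
We first compute the cohomology with coefficients in $\mu_p$. Take $m$ large with respect to $n$. In the degrees which concern us, all words are then allowed and no products occur. In these degrees ${\cal S}(D)$ is therefore the sum of the $F$-zips $P^ID\simeq D^{\langle h(I)\rangle}$.

On the summand $D$ given by the empty word, $\theta$ is the difference of a linear map and a bijective $p$-linear map. It is surjective, since $k$ is algebraically closed. This summand thus contributes only to $H^1_{\st}$. For $n\ge2$, the sequence (\ref{ses}) becomes, by (\ref{twisted}),
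\begin{equation}\label{stses}
0\to\bigoplus_{|I|=n-2}P^IN_p^2(B)\to H^n_{\st}(B,\mu_p)\to\bigoplus_{|I|=n-1}P^IN^1_p(B)\to0,
\end{equation}
the sums being taken over nonempty words.

The operations (\ref{op}) commute with the projections $J_i\to\dR$ by naturality, and up to sign with the boundary maps $\dR[-1]\to J_i$ by (b). Now the classes in $N^1_p(B)$ project onto $\Fil^1D\cap\Fil_0D$, while those in $N^2_p(B)$ are the boundaries of the elements of $D$. The maps (\ref{PI}) therefore induce, up to sign, the identity on the two outer terms of (\ref{stses}). Hence
\begin{equation}\label{modp}
\bigoplus_{I\neq\emptyset}N_p^{\,n-|I|}(B)\simeq H^n_{\st}(B,\mu_p),\qquad n\ge2 .
\end{equation}

\medskip
We next pass from $\mu_p$ to $\mu_{p^\infty}$. Consider the exact sequence
\[
H^n_{\st}(\mu_p)\stackrel{u}{\la}H^n_{\st}(\mu_{p^\infty})\stackrel{p}{\la}H^n_{\st}(\mu_{p^\infty})\stackrel{\delta}{\la}H^{n+1}_{\st}(\mu_p),
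\]
and the Bockstein map $b=\delta u$. The maps (\ref{two}) lift to integral coefficients. The map $b$ therefore preserves the sequences (\ref{stses}), and acts on their outer terms, up to sign, by the Bockstein map $\beta$ of crystalline cohomology.

By (c), $\beta$ sends the summand indexed by a plain word $I$ isomorphically onto that indexed by $\beta I$, and it kills the latter. Both outer terms thus form acyclic complexes. It follows that $\ker b=\mathrm{im}\,b$ in degrees $n\ge2$, and that the part $S^n$ of (\ref{modp}) indexed by the plain words is a complement to $\ker b$.

Let $y\in H^n_{\st}(\mu_{p^\infty})$ be killed by $p$ and divisible by $p$. Then $y=u(z)$ for some $z$, and $b(z)=\delta(y)=0$. So $z$ lies in the image of $b$, and $y=0$. The $p$-primary group $H^n_{\st}(\mu_{p^\infty})$ is therefore killed by $p$, and $u$ is surjective. Moreover $\mathrm{im}\,b\subset\ker u\subset\ker b$. Hence $u$ maps $S^n$ isomorphically onto $H^n_{\st}(\mu_{p^\infty})$.

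\medskip
For $\ell\ne p$, the analogue of (\ref{modp}) is given directly by theorem \ref{general}, and the Bockstein argument applies unchanged. Finally, lemma \ref{rational} shows that $H^1_{\st}(B,G_m)$ is divisible and that $H^n_{\st}(B,G_m)$ is torsion for $n\ge2$. The Kummer sequences then give
\[
H^n_{\st}(B,G_m)=\bigoplus_\ell H^n_{\st}(B,\mu_{\ell^\infty})
\]
for $n\ge2$, and the theorem is proved.

\begin{remark}{\rm
The only plain word of degree 2 is $Sq^2$. Picard stacks with invariants $B$ and $G_m$ are thus classified by $\Hom(B,\mu_2)$ if $p\neq2$, and by $\Hom(B,\alpha_2)$ if $p=2$. The second case is the one in which the phenomenon of \cite{Br2} occurs.

For $B=\alpha_p$, the spaces $N^j_p$ have dimensions $1,2,1$. For an abelian variety with $a$-number $a$, they have dimensions $0,a,a$. The $p$-primary part of $H^n_{\st}(B,G_m)$ then has dimension $a\,(c_p(n-1)+c_p(n-2))$. For a supersingular elliptic curve in characteristic 2 and $n=2,\ldots,10$, these dimensions are $0,1,1,1,1,2,2,2,3$.}
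\end{remark}

\section{Monoidal stacks and their commutators}

Suppose finally that $m=1$ and that $B$ is an abelian variety. In this case we can work with integral coefficients. The graded pieces (\ref{graded}) for crystalline cohomology are, by d\'ecalage, the modules $\Sym^dM$ placed in degree $2d$. This gives the known formula
\[
H^{2d}_{\cris}(K(B,1))=\Sym^dM,
\]
with no cohomology in odd degrees. The corresponding formulas hold in $\ell$-adic and in coherent cohomology.

Let ${\cal N}_d$ be the kernel of the surjection $\Sym^dM\to\Sym^d(M/VM)$. We denote by $T_{d,p}$ and $U_d$ the kernel and cokernel of
\[
1-F/p:{\cal N}_d\la\Sym^dM.
\]
By (\ref{integral}), these are the groups $H^{2d}$ and $H^{2d+1}$ of $K(B,1)$ with coefficients in $\Z_p(1)$. The first is torsion-free. The second is torsion, since $1-F/p$ is surjective on every isocrystal over $k$. For $\ell\ne p$ we put $T_{d,\ell}=(\Sym^dH^1(B,\Z_\ell))(1)$.

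Let $\mu_\infty$ be the sheaf of all roots of unity. It follows that $H^j(K(B,1),\mu_\infty)$ vanishes for odd $j$, and that for $j=2d$ it is isomorphic to
\[
C_d=U_d\oplus\bigoplus_\ell T_{d,\ell}\otimes\Q_\ell/\Z_\ell .
\]
The Kummer sequences give exact sequences
\[
0\to H^{j-1}(G_m)\otimes\Q/\Z\to H^j(\mu_\infty)\to H^j(G_m)_{\mathrm{tors}}\to0 .
\]
Together with lemma \ref{rational}, they yield the classification of the monoidal $n$-stacks for every $n$.

\begin{proposition}\label{monoidal}
Let $B$ be an abelian variety, and put $H^j=H^j(K(B,1),G_m)$. The group $H^3$ is torsion-free, and $H^4\simeq C_2/(H^3\otimes\Q/\Z)$. For $j\ge5$, the group $H^j$ vanishes if $j$ is odd, and is isomorphic to $C_{j/2}$ if $j$ is even.
\end{proposition}

It remains to identify the lattice $H^3$. Biextensions of $B\times B$ by $G_m$ correspond to homomorphisms $\lambda:B\to B^t$, and we write $E_\lambda$ for the one attached to $\lambda$. By \cite{Br4}, the commutator of a monoidal stack is an alternating biextension, so that its $\lambda$ is antisymmetric.

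Let $H$ be $H^1(B,\F_2)$ if $p\neq2$, and $H^1_{\dR}(B)$ if $p=2$. The first Chern class of $E_\lambda$ lies in the K\"unneth component $H\otimes H$. Let $q(\lambda)$ be its image in $\Sym^2H$.

\begin{proposition}
The commutator identifies $H^3(K(B,1),G_m)$ with the group of antisymmetric homomorphisms $\lambda:B\to B^t$ such that $q(\lambda)=0$.
\end{proposition}
{\bf Proof:} Let $\lambda$ be antisymmetric. The rule
\[
(x,L)\cdot(y,L')=(x+y,\ L\otimes L'\otimes(E_\lambda)_{x,y})
\]
defines a monoidal structure on $B\times K(G_m,1)$, whose associativity isomorphism is given by the two partial group laws of $E_\lambda$. Call this stack $\cc_\lambda$. Its commutator is $2\lambda$, up to a sign convention.

By lemma \ref{rational}, the commutator map is therefore rationally an isomorphism onto the antisymmetric homomorphisms. It is injective, since $H^3$ is torsion-free. Thus $\lambda$ is a commutator if and only if the class of $\cc_\lambda$ is divisible by 2. This amounts to the vanishing of its Kummer class in $H^4(K(B,1),\mu_2)$.

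That group equals $\Sym^2H$ if $p\ne2$. If $p=2$ it injects into $\Sym^2H$ by (\ref{ses}), as ${\cal S}(D)^3=0$. In (\ref{graded}), the space $\Sym^2H$ arises as the cokernel of the normalized complex $\Lambda^2H\to H\otimes H$, whose last term lies in $H^2(B\times B)$. The Kummer class of $\cc_\lambda$ is represented there by $\pm c_1(E_\lambda)$. It is therefore $\pm q(\lambda)$, as required.

\begin{corollary}
On the supersingular elliptic curve in characteristic 2, there is an alternating biextension which is not the commutator of any monoidal stack.
\end{corollary}
{\bf Proof:} Identify this curve $B$ with its dual, and let $\lambda$ be an automorphism with $\lambda^2=-1$. It is antisymmetric. The restriction of $E_\lambda$ to the diagonal is an extension of $B$ by $G_m$ of order at most 2. It splits, because $B^t(k)$ has no 2-torsion. Splittings of such extensions are unique, so the compatibility condition in the criterion of \cite{Br4} \S2 is automatic. Hence $E_\lambda$ is alternating.

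Since $H$ has dimension 2, the cup product identifies $H\otimes H$ with $\mathrm{End}(H)$, and the kernel of the projection to $\Sym^2H$ with the scalars. If $q(\lambda)$ were zero, $\lambda$ would therefore act on $H=M/2M$ by a scalar. This scalar would be 1, its square being 1. As $M/2M$ is the Dieudonn\'e module of $B[2]$, the isogeny $\lambda-1$ would then kill $B[2]$. This is impossible, because $B[2]$ has order 4 and $\lambda-1$ has degree 2.

\end{document}
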